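# A short proof of the exact formula for 4-neighbour bootstrap percolation in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the smallest percolating set for the 4-neighbour bootstrap process on the hypercube $Q_n$ has $\lceil n(n^2+3n+14)/24\rceil+1$ vertices, for every $n\ge4$ except $n=5$. Noel proved this, with computer assistance, for $6\le n\le15$ and for $n\equiv0,4\pmod 6$, and conjectured it in general. Our proof is self-contained and can be checked by hand.

## 1. Introduction

In the *$r$-neighbour bootstrap process* on a graph $G$, some vertices, the *seeds*, are infected at the start. Any vertex with at least $r$ infected neighbours then becomes infected. The seeds *percolate* if every vertex is eventually infected. Let $m(G;r)$ be the least size of a percolating set.

**Known results.** Morrison and Noel [3] determined $m(Q_n;3)$ and proved a general lower bound for $m(Q_n;r)$. Hambardzumyan, Hatami and Qian [2] gave a simpler proof of that bound using polynomials. For $r=4$ it reads $m(Q_n;4)\ge f(n)/4$, where
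$$f(n)=\binom n3+2\binom n2+3n+4=\frac{n(n^2+3n+14)}{6}+4 .$$
Bérczi and Wagner [1] found percolating sets of size $\lceil f(n)/4\rceil$ for $n=7,8,13$ by machine search. The best previous result is Noel's [4, Theorem 1.4]: for $n\ge 4$,
$$m(Q_n;4)=\lceil f(n)/4\rceil\quad\text{if }6\le n\le15\text{ or }n\equiv0,4\pmod 6 .$$
(The ceiling is omitted in the statement there, but is needed for $n=7,9,13,15$.)

I know of no other proof of Noel's theorem. It uses ten machine-found sets with 812 vertices in total, a machine-found labelling of $Q_{12}$ with 98 non-zero labels, and further machine-found sets for $r=3$. Their percolation is verified by computer.

**What is new.** We give a computer-free proof, which also covers all the remaining dimensions and so proves [4, Conjecture 7.1].

**Theorem.** *For every $n\ge4$ with $n\ne5$,*
$$m(Q_n;4)=\left\lceil\frac{f(n)}4\right\rceil=\left\lceil\frac{n(n^2+3n+14)}{24}\right\rceil+1 .$$

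The exception is necessary, since $m(Q_5;4)=14$; see [3, Section 6] and [4].

The proof is an induction from $n$ to $n+4$, starting from $n=4,6,7,9$. The arrangement of subcubes in the step is that of [4, Lemma 5.1], which builds on [3, Section 5]. In [4] the subcubes receive percolating sets, so rounding losses accumulate unless $6\mid n$. We use sets that stop just short of percolating, and finish their leftovers together. One lemma, Lemma 1, reduces this to inspecting a few lists of four triples. No result of the cited papers is assumed.

**Notation.** The vertices of $Q_n$ are the subsets of a set of $n$ *points*. We identify a point with its singleton and write unions by juxtaposition, so $abx=\{a,b,x\}$ and $aS=\{a\}\cup S$. The process is monotone, so we may add seeds as we go.

## 2. The lower bound

This is the argument of [2], made explicit for the cube. For each $S\subseteq\{1,\dots,n\}$ with $|S|\le3$, choose a real polynomial $h_S$ of degree at most $3-|S|$. These choices form a vector space of dimension $f(n)$. Give each vertex $V$ the polynomial
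$$P_V(\lambda)=\sum_{S\subseteq V,\ |S|\le 3}h_S(\lambda)\prod_{i\in S}(\lambda-i),$$
which has degree at most 3.

If $V$ and $V'$ differ only in the point $i$, then $P_V(i)=P_{V'}(i)$. So if four neighbours of $V$ have the zero polynomial, then $P_V$ has four roots and is zero too.

Suppose that $A$ percolates. The $4|A|$ linear conditions "$P_V=0$ for all $V\in A$" then force every $P_V$ to vanish. By induction on $|S|$, they force every $h_S$ to vanish. Hence $4|A|\ge f(n)$.

## 3. The clearing lemma

An *$r$-state* is a pair $(A,M)$, where $A$ is a set of seeds and $M$ is a family of $(r-1)$-sets, such that the $r$-neighbour process from $A$ infects every set of size at most $r-1$ that is not in $M$. We call the members of $M$ *missing*. The *cost* of the state is
$$r|A|+|M|.$$

Let $D(M)$ be the family of sets that contain no member of $M$. Then $A$ infects all of $D(M)$. This follows by induction on size, because a set in $D(M)$ of size at least $r$ has at least $r$ smaller neighbours, all in $D(M)$. In particular, $A$ percolates if $M=\emptyset$.

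A list $T_1,\dots,T_k$ of $(r-1)$-sets is a *ladder* if its running intersections strictly decrease:
$$T_1\supsetneq T_1\cap T_2\supsetneq\dots\supsetneq T_1\cap\dots\cap T_k .$$
Any two distinct $(r-1)$-sets form a ladder. So do any distinct $(r-1)$-subsets of one $r$-set.

**Lemma 1.** *Let $(A,M)$ be an $r$-state and let $U$ be a vertex infected by $A$. Suppose that the missing sets contained in $U$ form a ladder $T_1,\dots,T_k$. Then $(A,M\setminus\{T_1,\dots,T_k\})$ is an $r$-state.*

*Proof.* By induction on $k$, it suffices to infect $T_k$. If $k=1$, put $W=U$. Otherwise, obtain $W$ from $U$ by deleting a point of $(T_1\cap\dots\cap T_{k-1})\setminus T_k$. In both cases $T_k$ is the only missing subset of $W$.

Every $V$ with $T_k\subseteq V\subseteq W$ therefore has $r-1$ infected neighbours $V\setminus\{i\}\in D(M)$, one for each $i\in T_k$. It needs just one more. So the infection descends, one point at a time, from $U$ through $W$ to $T_k$. ∎

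We say that $U$ *clears* $T_1,\dots,T_k$.

If the missing subsets of a set $U$ form a ladder of length $r$, we can add $U$ as a seed and clear them **without raising the cost**. We call this a *move*, and record it as
$$U:\quad T_1,\dots,T_r .$$
To verify a move, check that the listed sets are exactly the subsets of $U$ that are still missing, and that their running intersections shrink.

## 4. Threshold three, up to a small matching

For $r=3$ the missing sets are the edges of a graph. Put $g(n)=\binom n2+2n+3$.

**Lemma 2.** *For every $n\ge4$ there is a 3-state $(B,E)$ on $n$ points, of cost at most $g(n)$, such that $B\subseteq D(E)$ and $|E|\in\{2,3\}$, and $E$ is a matching unless $n=5$.*

*Proof.* For $n=4,5,6$, take as seeds $\emptyset$ and the sides of the polygon $12\dots n$. They infect every point. Only the diagonals are missing, so the cost is $3(n+1)+\binom n2-n=g(n)$.

- For $n=4$ we have $E=\{13,24\}$.
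- For $n=5$ the move $1234:\ 13,14,24$ leaves $E=\{25,35\}$.
- For $n=6$ the moves $135$ and $246$ leave $E=\{14,25,36\}$.

To pass from $n$ to $n+3$, add points $a,b,c$ and seeds $ab,ac,bc$. Together with $\emptyset$, these infect $a,b,c$. The $3n$ pairs joining old and new points are now missing as well. The cost rises by $9+3n=g(n+3)-g(n)$.

We clear these pairs in *blocks*, following [3, Lemma 5.1]. Suppose that the missing pairs among five points are exactly the six between $\{i,j\}$ and $\{k,l,m\}$. Add the seeds $ijkl$ and $ijkm$. Together with $ij$ they infect $ijk$, which clears $ik$ and $jk$. The two seeds then clear the other four pairs, so the cost does not rise.

If $n$ is even, split the old points into pairs not in $E$. This is possible because $E$ is a matching and $n\ge 4$. Clear the block between each of these pairs and $\{a,b,c\}$. Only $E$ remains missing.

If $n$ is odd, choose $xy\in E$ and an old point $z$ on no edge of $E$. Split the other $n-3$ old points into pairs not in $E$. (For $n=5$, take $xy=25$, $z=1$ and the pair $34$.) Treat these pairs as before. Then make the move $axy$ and clear the block between $\{b,c\}$ and $\{x,y,z\}$. What remains is the matching $(E\setminus\{xy\})\cup\{az\}$.

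In each case no seed contains a pair that remains missing. ∎

A set containing an edge of $E$ has at most two neighbours in $D(E)$. Since $B\subseteq D(E)$, the 3-neighbour process from $B$ infects *exactly* $D(E)$.

## 5. Adding four points

From now on $r=4$. Call a 4-state $(A,L)$ on $n$ points *good* if its cost is at most $f(n)+1$ and one of the following holds:

- $L=\emptyset$;
- $n$ is odd and $L$ consists of two triples with two common points.

A good state gives the upper bound in the Theorem. If $L=\emptyset$, then $A$ percolates. Otherwise one more seed, the union of the two triples, clears $L$. Either way we get a percolating set of size at most $(f(n)+3)/4$, and hence at most $\lceil f(n)/4\rceil$.

**Lemma 3.** *Let $n\ge4$ and $n\ne5$. If there is a good state on $n$ points, then there is one on $n+4$ points.*

*Proof.* Let $(A,L)$ be a good state on the point set $Y$. Take $(B,E)$ on $Y$ from Lemma 2, and write $E=\{xy,zw\}$ or $E=\{xy,zw,uv\}$. After applying a permutation of $Y$ to $(A,L)$, we may assume that $L=\emptyset$ or $L=\{xyz,xyw\}$. Thus
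$$B\subseteq D(E)\subseteq D(L).$$
Let $X=\{a,b,c,d\}$ be the set of new points.

**Step 1: a state of the right cost.** Take the seeds
$$aS\ \ (S\in A),\qquad bS,\ cS,\ dS\ \ (S\in B),\qquad abc,\ abd,\ acd,\ bcd .$$
The first family infects $aS$ for every $S\in D(L)$. Each $S\in B$ is then infected by $aS,bS,cS,dS$.

Every $S\in D(E)$ has the extra infected neighbour $aS$. So the 4-neighbour process can copy the 3-neighbour process from $B$, and it infects all of $D(E)$. In the same way, with $S$ as the extra neighbour, it infects $bS,cS,dS$ for all $S\in D(E)$. All odd-sized subsets of $X$ are now infected, and hence so are all subsets of $X$.

For the edge $xy$, add the seeds $bcxy$ and $bdxy$. The following vertices are infected in turn.

| vertex | four infected neighbours |
|---|---|
| $bxy$ | $bx,\ by,\ bcxy,\ bdxy$ |
| $xy$ | $x,\ y,\ axy,\ bxy$ |
| $cxy$ (likewise $dxy$) | $cx,\ cy,\ xy,\ bcxy$ |
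| $bcx$ (likewise $bcy,bdx,bdy$) | $bc,\ bx,\ cx,\ bcxy$ |

Treat the other edges in the same way, with $b,c,d$ permuted. For $zw$ use the seeds $bczw,cdzw$. For $uv$, if present, use $bduv,cduv$.

Every set of size at most two is now infected, and so is every triple with one or three points in $X$. A triple $S\subseteq Y$ outside $L$ is infected by its three pairs and $aS$. We have a 4-state whose missing triples are those of $L$ and the following $6n-4|E|$.

| point $i\in Y$ | missing triples |
|---|---|
| $x$ or $y$ | $abi,\ aci,\ adi,\ cdi$ |
| $z$ or $w$ | $abi,\ aci,\ adi,\ bdi$ |
| $u$ or $v$ | $abi,\ aci,\ adi,\ bci$ |
| on no edge of $E$ | $abi,\ aci,\ adi,\ bci,\ bdi,\ cdi$ |

We have used $|A|+3|B|+4+2|E|$ seeds, so the cost is
$$(4|A|+|L|)+4(3|B|+|E|)+6n+16\ \le\ f(n)+1+4g(n)+6n+16=f(n+4)+1 .$$
The remaining steps clear four triples per seed, so they do not raise the cost.

**Step 2: the unmatched points.** Pair up the points of $Y$ that lie on no edge of $E$. If $n$ is odd, one point $t$ is left over.

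For each such pair $ij$, add the seeds $abcij$, $abdij$, $acdij$. The vertex $abij$ is infected by $aij$, $bij$ and two of these seeds, so it clears $abi,abj$. Likewise $acij$ clears $aci,acj$, and $adij$ clears $adi,adj$. Each of the three seeds now contains just two missing triples, and clears them. This disposes of all twelve triples listed for $i$ and $j$.

**Step 3: the matched points.** Suppose first that $|E|=2$. Add the seeds $acdxz$ and $acdyz$. Together with $acd$ and $cdz$ they infect $acdz$, which clears $acz,adz$. The two seeds then clear $acx,adx,cdx$ and $acy,ady,cdy$. Put $T=abx$.

If $|E|=3$, add the seeds $abcux$ and $abcvx$ instead. Together with $abc$ and $bcx$ they infect $abcx$, which clears $abx,acx$. The two seeds then clear $abu,acu,bcu$ and $abv,acv,bcv$. Make the moves
$$\begin{aligned}
acdxz&:\quad acz,\ adz,\ adx,\ cdx\\
acduy&:\quad acy,\ ady,\ cdy,\ adu
\end{aligned}$$
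and put $T=adv$.

In both cases the triples still missing are
$$T,\quad aby,\quad abz,\ bdz,\quad abw,\ acw,\ adw,\ bdw,$$
together with, when $n$ is odd, those of $L$ and the six listed for $t$.

**Step 4: the finish.** If $n$ is even, two moves clear everything:
$$\begin{aligned}
abdw\cup T&:\quad abw,\ adw,\ bdw,\ T\\
abcdyzw&:\quad aby,\ abz,\ acw,\ bdz .
\end{aligned}$$
If $n$ is odd, make the moves
$$\begin{aligned}
abdt\cup T&:\quad abt,\ adt,\ bdt,\ T\\
abcwt&:\quad abw,\ acw,\ act,\ bct\\
abcdywt&:\quad adw,\ bdw,\ cdt,\ aby .
\end{aligned}$$
This leaves $\{abz,bdz\}\cup L$. If $L=\emptyset$, the state is good. Otherwise one more move clears everything:
$$abdxyzw:\quad abz,\ bdz,\ xyz,\ xyw .$$
In every case we have a good state on $n+4$ points. ∎

## 6. The base cases

It remains to give good states for $n=4,6,7,9$, where $f(n)=32,72,102,187$ respectively.

**$n=4$.** The eight sets of even size percolate. The cost is $32$.

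For $n=6$ and $n=7$ we name a family $M$ of triples, and take as seeds $\emptyset$ and all triples *outside* $M$. The *weight* of a pair is the number of seed triples containing it, that is, $n-2$ minus the number of members of $M$ containing it. Three observations apply.

- A pair of weight 4 is infected at once.
- A pair of weight 3 is infected as soon as one of its points is.
- A point is infected as soon as three pairs containing it are.

All weights will be at least 2. So once all points are infected, so are all pairs, and we have a 4-state with missing family $M$.

**$n=6$.** On the points $a,b,c,1,2,3$, let $M$ be the ladder
$$123,\quad 12a,\quad 13b,\quad 23c .$$
The pairs $ab,ac,bc,a3,b2,c1$ have weight 4, the pairs $12,13,23$ have weight 2, and the rest have weight 3. The pairs of weight 4 infect $a,b,c$. Then $ai,bi,ci$ infect $i$, for $i=1,2,3$.

The cost is $4\cdot17+4=72$, and the move $abc123$ clears $M$. (Up to an automorphism of the cube, this is the set given in [4].)

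**$n=7$.** On the points $a,b,c,d,1,2,3$, let $M$ consist of $bc3$, $bd3$ and the twelve triples on the right below:
$$\begin{aligned}
abc1&:\quad abc,\ ab1,\ ac1,\ bc1\\
abd12&:\quad ab2,\ ad2,\ bd2,\ ad1\\
acd123&:\quad ad3,\ cd3,\ 123,\ cd2 .
\end{aligned}$$
The pairs $12,13,23,d1,c2,a3$ have weight 4, the pairs $ab,ad,bc,a1,d2,d3$ have weight 2, and the rest have weight 3. The pairs of weight 4 infect $1,2,3$. Then $b1,b2,b3$ infect $b$, and $c1,c2,c3$ infect $c$. Finally $a2,a3,ac$ infect $a$, and $d1,bd,cd$ infect $d$.

The cost is $4\cdot22+14=102$. The three displayed moves leave only $bc3$ and $bd3$ missing, so the resulting state is good.

**$n=9$.** The points are those of $X=\{a,b,c,d\}$ and the vertices of a pentagon $12345$. Take these 32 seeds:

- the five sides of the pentagon;
- the twenty triples formed by a diagonal and a point of $X$;
- the six pairs in $X$, and $X$ itself.

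They infect, in turn, the diagonals, the points $1,\dots,5$, the empty set, the points of $X$, all remaining pairs, and the triples in $X$. This leaves $84-20-4=60$ missing triples, so the cost is $4\cdot32+60=188=f(9)+1$.

Each of the ten 4-sets
$$ab12,\ cd12,\quad ac23,\ bd23,\quad ab34,\ cd34,\quad ac45,\ bd45,\quad ad15,\ bc15$$
contains four missing triples, and no two share a triple. Make these ten moves. The twenty triples that remain are cleared by five more:
$$\begin{aligned}
1234&:\quad 123,\ 124,\ 134,\ 234\\
ac1235&:\quad 125,\ 135,\ 235,\ ac1\\
abd1235&:\quad ad2,\ ad3,\ ab5,\ bd1\\
bcd245&:\quad bc2,\ bc4,\ cd5,\ 245\\
abcd1345&:\quad 145,\ 345,\ ad4,\ bc3 .
\end{aligned}$$

**Proof of the Theorem.** Every $n\ge4$ other than $5$ is obtained from one of $4,6,7,9$ by adding a non-negative multiple of $4$. By Lemma 3 there is a good state on $n$ points, so $m(Q_n;4)\le\lceil f(n)/4\rceil$. Section 2 gives the reverse inequality. ∎
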